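\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Av}[1]{\Big\langle #1\Big\rangle}

\begin{document}

\title{Localization of covariant Lyapunov vectors across the whole spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Covariant Lyapunov vectors of one-dimensional lattices with multiplicative noise are proved to be localized at every position in the Lyapunov spectrum, as soon as an explicit noise parameter exceeds one. Their inverse participation ratio is bounded from below uniformly in the system size. The same bound holds for the finite-time output of the forward-backward algorithm used to compute them. For arbitrarily weak noise no covariant vector is extended, and the power spectrum of its log-amplitude diverges at least as $1/k$. The proofs rest on a gauge symmetry of the tangent dynamics.
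\end{abstract}

\maketitle

Covariant Lyapunov vectors (CLV) attach an intrinsic direction in tangent space to each Lyapunov exponent (LE). They became a practical tool when Ginelli {\it et al.} \cite{ginelli} showed how to compute them by a forward and a backward iteration. These authors conjectured that their algorithm yields the Oseledets splitting, and Noethen has since proved that it does, with an exponential rate \cite{noethen}.

The main physical finding of Ref.~\cite{ginelli} concerns spatially extended systems. At a fixed relative position in the spectrum, the inverse participation ratio of a CLV appears to stay positive as the system grows, while that of a Gram-Schmidt vector decays. Other simulations also find localized CLV \cite{szendro}, but rigorous support is limited to the top of the spectrum. The leading vector is related to a directed polymer \cite{pikovsky}, and for positive multipliers on the infinite lattice the polymer endpoint is known to localize \cite{polymer}. A vector in the bulk is harder to reach. It changes sign, it depends on the future as well as on the past, and the gap between its LE and the adjacent ones typically closes as the system grows. To our knowledge, its localization has not been proved in any spatially homogeneous coupled lattice.

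In this Letter we give such a proof for lattices with sufficiently strong multiplicative noise. It treats all CLV at once, and it needs no positivity and no lower bound on spectral gaps. We also show that noise of any strength prevents a CLV from being extended, and that it forces at least a $1/k$ divergence in the power spectrum of the log-amplitude.

The mechanism is a gauge symmetry. Part of the noise is a gradient in two-dimensional space-time, and this part multiplies every CLV by the exponential of a logarithmically correlated field. The analogous observation is well known for zero modes of two-dimensional random hopping models \cite{hopping}. So is the freezing of such exponentials onto a few sites \cite{freezing}, which has been proved for Gaussian fields over a flat background \cite{rigorous}. Here the background is the rest of the CLV, about which nothing is known. Our main step is therefore a freezing estimate that holds over any background. It uses the logarithmic deformations of Mermin-Wagner theory, chosen according to the configuration \cite{mw}, together with an integration by parts.

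{\it Description of the model.}
Consider a ring of $L$ cells with $m$ real components each, and let $|x-y|$ be the distance along the ring. Fix a finite set $\Delta$ of at least two integers. For each $d\in\Delta$, an edge $e$ of type $d$ joins the space-time point $(x,n)$ to $(x+d,n+1)$. The tangent dynamics ${\bf u}_{n+1}={\bf J}_n{\bf u}_n$ is
\beq
u_{n+1}^x=\sum_{e:\,(y,n)\to(x,n+1)}\exp(\omega_e)\,A_e\,u_n^y .
\label{model}
\eeq
The $m\times m$ blocks $A_e$ are arbitrary and may be random, provided that each ${\bf J}_n$ is almost surely invertible. The real variables $\omega_e$ are independent of each other and of the blocks. They have densities $\exp(-V_e)$, where $V_e''$ is continuous and bounded and
\beq
V_e''\le w_d\quad\mbox{on edges of type }d.
\label{hyp}
\eeq
Gaussian noise of variance $\sigma_d^2$ has $w_d=\sigma_d^{-2}$. Any further independent random factor can be absorbed into $A_e$. The noise strength enters through
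\beq
g=\frac1{\sqrt{\pi\kappa}},\qquad
\kappa^2=\sum_{d<d'}w_dw_{d'}(d-d')^2 .
\eeq
We also write $W=\sum_dw_d$. When we speak of LEs, we assume that $({\bf J}_n)$ is stationary and ergodic with $\ln^+\|{\bf J}_n^{\pm1}\|$ integrable.

As a first example, take the Jacobians of any nearest-neighbor lattice along an orbit, for instance the tent map chain of Ref.~\cite{ginelli}. Multiply their entries by independent log-normal factors of log-variance $\sigma^2$. Then $\Delta=\{-1,0,1\}$ and $g^2=\sigma^2/(\pi\sqrt6)$.

The second example is a noisy lattice of $2L$ maps with constant coupling $0<\varepsilon<1/2$,
\beq
X_{n+1}^i=(1-\varepsilon)F(X_n^i)+\varepsilon F(X_n^{i'})+\zeta_n^i \!\!\pmod 1 .
\label{cml}
\eeq
The sites are coupled in pairs $(i,i')$, with $i'$ alternately the left and the right neighbor of $i$. The $\zeta_n^i$ are independent and uniform on $[0,1]$, and hence so are the $X_n^i$. Let $F$ be increasing, with $\ln F'(X)$ Gaussian of variance $\sigma^2$. Take as a cell a pair that has just been coupled. Its two members feed two adjacent cells at the next step, so each multiplier $F'(X_n^i)$ sits on its own edge. In a frame moving by one site per step we obtain Eq.~(\ref{model}) with $m=2$, $\Delta=\{-1,0\}$ and
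\[
g=\sigma/\sqrt\pi ,
\]
whatever the value of $\varepsilon$. All $2L$ exponents are simple \cite{note}. If the coupling acts only once every $\tau$ steps, $\sigma^2$ is replaced by $\tau\sigma^2$, so $g>1$ can be reached with any $\sigma>0$.

For a tangent vector ${\bf v}\ne0$ at time $0$, define
\beq
p_x=\frac{|v^x|^2}{\sum_y|v^y|^2},\qquad Y_\theta=\Av{\sum_xp_x^\theta}.
\eeq
Brackets denote expectation. For a CLV this equals the trajectory average, and $Y_2$ is the inverse participation ratio of Ref.~\cite{ginelli}. Localization means that $Y_2$ stays bounded away from zero as $L\to\infty$, while an extended vector has $Y_2\sim1/L$.

{\it Gauge covariance.}
Let $f$ be a real function of finite support on space-time. Let $\nabla f_e$ be its value at the end of $e$ minus its value at the start. The shift $\omega\to\omega+\nabla f$ replaces ${\bf J}_n$ by ${\bf E}_{n+1}{\bf J}_n{\bf E}_n^{-1}$, where ${\bf E}_n$ multiplies cell $x$ by $\exp f(x,n)$.

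Put $T=\lceil WL/(8\kappa)\rceil$, which is $\lceil L/4\rceil$ for the lattice (\ref{cml}). We call a random vector ${\bf v}\neq0$ {\it admissible} if, for every $f$ vanishing at times $|n|\ge T$, the shift turns ${\bf v}$ into a multiple of ${\bf E}_0{\bf v}$. The weights then transform as
\beq
p_x\ \to\ \frac{p_x\exp[2f(x,0)]}{\sum_yp_y\exp[2f(y,0)]}.
\label{cov}
\eeq

{\bf Lemma 1.} {\it The following vectors are admissible.

(a) The CLV of any simple LE. For this vector Eq.~(\ref{cov}) holds for all $f$ of finite support.

(b) For a degenerate LE, a nonzero vector chosen in the Oseledets space at time $T$, by a measurable rule depending only on that space, and iterated back to time $0$.

(c) Any vector returned at time $0$ by the algorithm of Ref.~\cite{ginelli}, if the forward iteration starts at or before $-T$, the backward iteration starts at or after $T$, and the initial data are independent of $\omega$.}

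{\it Proof.} The nonzero vectors of the Oseledets space of $\lambda$ are the values of those solutions of Eq.~(\ref{model}) for which $n^{-1}\ln|{\bf u}_n|\to\lambda$ as $n\to\pm\infty$. The shift maps a solution ${\bf u}_n$ to ${\bf E}_n{\bf u}_n$ and preserves these limits. This proves (a), and shows that the space at time $T$ in (b) is unchanged.

In (c) the product of the Jacobians over the whole run is unchanged. Hence so are the final Gram-Schmidt basis and the vector that starts the backward iteration. In both (b) and (c), then, an unchanged vector at a time $t\ge T$ is pulled back by $({\bf J}_{t-1}\cdots{\bf J}_0)^{-1}$. The shift multiplies this matrix on the left by ${\bf E}_0$. $\square$

Gram-Schmidt vectors beyond the first do not in general obey Eq.~(\ref{cov}), because ${\bf E}_0$ does not preserve orthogonality.

We next record how the law of the noise responds to a shift. Let $\partial_f$ be the derivative at $t=0$ along the line $\omega+t\nabla f$, and set
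\beq
s_f=\sum_e\nabla f_e\,V_e'(\omega_e),\qquad
D(f)=\sum_ew_e\,|\nabla f_e|^2,
\eeq
where $w_e=w_d$ on edges of type $d$.

{\bf Lemma 2.} {\it (a) If $G$ is continuously differentiable along these lines, and $G$, $Gs_f$ and $\partial_fG$ are integrable, then $\av{Gs_f}=\av{\partial_fG}$.

(b) $\partial_fs_f\le D(f)$.

(c) If $G\ge0$ is unchanged by the shift, then $\av{G\exp s_f}\le\exp[D(f)/2]\av G$.}

{\it Proof.} Condition on everything except the finitely many $\omega_e$ with $\nabla f_e\ne0$, and let $\rho$ be their joint density. Since $\partial_f\rho=-s_f\rho$, integration by parts along each line gives (a). Part (b) follows from Eq.~(\ref{hyp}). By Taylor's formula, Eq.~(\ref{hyp}) also gives
\[
\rho(\omega-\nabla f)\ge\rho(\omega)\exp[s_f-D(f)/2].
\]
Multiplying by $G$ and integrating gives (c). $\square$

Taking $G=1$ in (c), for $f$ and $-f$, shows that $s_f$ has all moments. Taking $G=s_f$ in (a) then gives $\av{s_f^2}\le D(f)$.

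{\it Localization across the spectrum.}
In what follows, constants depend only on $\Delta$, on the $w_d$ and on the parameters named. They do not depend on $L$, on $m$, on the blocks, or on which vector is considered.

{\bf Theorem 1.} {\it Let ${\bf v}$ be admissible.

(i) If $g>1$, then for each $\theta\in(1/g,1)$ there is a constant $C$ such that, for all $L$,
\beq
Y_\theta\le C,\qquad Y_2\ge C^{-1/(1-\theta)} .
\eeq
For all $M\ge1$ and $\delta>0$, the $M$ heaviest cells carry weight at least $1-\delta$, except with probability at most $C\delta^{-\theta}M^{\theta-1}$.

(ii) If $g>1$, then for each $\delta>0$ there is a distance $R$ such that, for all $L$,
\beq
\Av{\sum_{|x-y|<R}p_xp_y}\ge1-\frac1g-\delta .
\eeq

(iii) If $0<g\le1$, then for each $\delta>0$ there is a constant $c>0$ such that $Y_2\ge c\,L^{-1+g^2-\delta}$ for all $L$.}

In particular, every CLV of the lattice (\ref{cml}) is localized when $\sigma^2>\pi$. The threshold $g=1$ and the value $1-1/g$ coincide with the freezing point and the overlap of a pure logarithmically correlated potential \cite{freezing,rigorous}. The theorem says that the remaining disorder cannot undo this freezing. The heavy cells need not form a single cluster.

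All three parts follow from one estimate. From now on $R$, $R_0$ and $R_1$ denote powers of two.

{\bf Proposition.} {\it Let $0<\mu<\mu'<\theta\le1$. Put $\beta=1-\theta$ if $\theta<1$, and $\beta=1$ if $\theta=1$. There exist $R_0$ and constants $h_R$, with
\beq
h_R=R^{\,\beta(1-g^2\mu^2)+o(1)}\qquad(R\to\infty),
\label{hR}
\eeq
such that for every admissible vector and every $R_1\ge R_0$,}
\beq
\Av{\sum_{|x-y|\ge R_1}p_y^\theta p_x}\le\frac{\mu'}\theta\,Y_\theta+\sum_{R_1\le R\le L/2}h_R .
\label{key}
\eeq

{\it Proof of Theorem 1.} Write $Y_\theta=\av{\sum_{x,y}p_y^\theta p_x}$. The pairs with $|x-y|<R_0$ contribute at most $2R_0$, since $p_y^\theta\le1$ and $\sum_xp_x=1$. Therefore
\beq
\Big(1-\frac{\mu'}\theta\Big)Y_\theta\le2R_0+\sum_{R_0\le R\le L/2}h_R .
\label{close}
\eeq
For $\theta<1$, Jensen's inequality for the convex function $t^{\theta-1}$, under the probability measure $\av{\sum_xp_x(\cdot)}$, gives $Y_\theta\ge Y_2^{\theta-1}$. That is, $Y_2\ge Y_\theta^{-1/(1-\theta)}$.

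For (i), choose $1/g<\mu<\mu'<\theta$. Then $\sum_Rh_R$ converges, and Eq.~(\ref{close}) bounds $Y_\theta$. Now let $Q=\sum_xp_x^\theta$. The $M$th largest weight is at most $(Q/M)^{1/\theta}$, so the weights after it sum to at most $Q\,(Q/M)^{(1-\theta)/\theta}$. This exceeds $\delta$ only if $Q>\delta^\theta M^{1-\theta}$. Markov's inequality gives the last claim of (i).

For (ii), use Eq.~(\ref{key}) with $\theta=1$, so that $Y_\theta=1$. Choose $1/g<\mu<\mu'<\min(1,1/g+\delta/2)$, and take $R_1$ so large that $\sum_{R\ge R_1}h_R<\delta/2$.

For (iii), take $\theta<1$. Equations (\ref{hR}) and (\ref{close}) give $Y_\theta\le L^{(1-\theta)(1-g^2\mu^2)+o(1)}$, and hence $Y_2\ge L^{-1+g^2\mu^2-o(1)}$. Choose $\mu<\mu'<\theta$ close enough to $1$. $\square$

{\it Derivation of the estimate.}
We surround each cell $y$ by nested gauge bumps and associate a score $s_f$ with each bump. If some score is moderate, an integration by parts limits the weight lying outside that bump. Cells for which all scores are large are too rare to matter.

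{\it Step 1: the bumps.} Regard $z=(x,n)$ as a column vector, and define
\[
K=\sum_dw_d\begin{pmatrix}d^2&d\\ d&1\end{pmatrix},\qquad
\|z\|^2=\frac{z^{\sf T}K^{-1}z}{(K^{-1})_{11}} .
\]
Then $\det K=\kappa^2$ and $\|(x,0)\|=|x|$. The Cauchy-Schwarz inequality gives $|n|\le(W/\kappa)\|z\|$. Put $r_j=\exp(j^3)$, and for $j\ge2$ set
\[
\ell_j=\ln\frac{r_j}{2r_{j-1}},\qquad
\psi_j(z)=\min\Big\{1,\frac1{\ell_j}\ln^+\frac{r_j}{\|z\|}\Big\}.
\]
Thus $\psi_j=1$ for $\|z\|\le2r_{j-1}$, and $\psi_j=0$ for $\|z\|\ge r_j$.

We compute $D(\ell_j\psi_j)$ on the plane lattice. The edges within a bounded distance of the two ellipses $\|z\|=2r_{j-1}$ and $\|z\|=r_j$ contribute $O(1/r_{j-1})$. Between the ellipses, the first and second derivatives of $\ln\|z\|$ are $O(\|z\|^{-1})$ and $O(\|z\|^{-2})$. Replacing differences by derivatives, and the sum by an integral, therefore costs another $O(1/r_{j-1})$. The substitution $z=K^{1/2}\xi$ turns the integral into $\kappa\int|\xi|^{-2}d^2\xi=2\pi\kappa\ell_j$. Hence
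\beq
c_j:=D(\psi_j/2)=\frac{1+o(1)}{2g^2\ell_j}.
\label{cj}
\eeq
Since $\ell_j\sim3j^2$, the series $\sum_jc_j$ converges.

Let $\eta=(\mu'-\mu)/2$. Fix $j_0\geq1$ such that $\sum_{j>j_0}c_j\le\eta^2/2$ and $r_{j_0}>\|(d,1)\|$ for all $d\in\Delta$. Let $R_0$ be the least power of two with $R_0\ge4r_{j_0}$. We may assume $L\ge2R_1$, since otherwise the left side of Eq.~(\ref{key}) vanishes.

We use only the indices $j>j_0$ with $r_j\le L/8$. For these, let $\psi_{y,j}$ be the bump centered at $(y,0)$ on the space-time cylinder. It does not overlap itself, so its energy is the same as in the plane. It also vanishes for $|n|\ge T$. Write $s_{y,j}$ and $\partial_{y,j}$ for $s_f$ and $\partial_f$ with $f=\psi_{y,j}/2$.

For fixed $y$ and $i<j$, no edge carries a nonzero gradient of both $\psi_{y,i}$ and $\psi_{y,j}$. Such an edge would have one end within $r_i$ of the center and the other beyond $2r_i$, and edges are shorter than $r_i$. Using this fact, Lemma 2(b) and Eq.~(\ref{cov}), we get
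\begin{gather}
\partial_{y,j}s_{y,i}=0\quad(i\ne j),\qquad\partial_{y,j}s_{y,j}\le c_j,\label{ds}\\
\partial_{y,j}p_y^\theta=\theta p_y^\theta\,O_{y,j},\label{dp}
\end{gather}
where $O_{y,j}=\sum_xp_x[1-\psi_{y,j}(x,0)]$. Note that $O_{y,j}$ is at least the weight at distance $r_j$ or more from $y$.

{\it Step 2: stopping at the first moderate score.} Let $\chi$ be a continuously differentiable function with $\chi=0$ on $(-\infty,\mu]$, $\chi=1$ on $[\mu+\eta,\infty)$, and $0\le\chi'\le2/\eta$. Define $\Pi_{y,j_0}=1$ and
\[
\Pi_{y,j}=\prod_{j_0<i\le j}\chi(s_{y,i}),\qquad a_{y,j}=\Pi_{y,j-1}-\Pi_{y,j}.
\]
The $a_{y,j}$ are nonnegative, and their sum over $j$ is at most $1$. Moreover, $a_{y,j}\ne0$ implies $s_{y,j}<\mu+\eta$. Equation (\ref{ds}) gives
\[
\partial_{y,j}a_{y,j}=-\Pi_{y,j-1}\chi'(s_{y,j})\,\partial_{y,j}s_{y,j}\ge-2c_j/\eta .
\]
Apply Lemma 2(a) to $G=p_y^\theta a_{y,j}$, which is bounded and has a bounded derivative. By Eq.~(\ref{dp}),
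\begin{align*}
\theta\av{p_y^\theta a_{y,j}O_{y,j}}
&=\av{p_y^\theta a_{y,j}s_{y,j}}-\av{p_y^\theta\,\partial_{y,j}a_{y,j}}\\
&\le(\mu+\eta)\av{p_y^\theta a_{y,j}}+\frac{2c_j}\eta\av{p_y^\theta}.
\end{align*}
Summing over $j$ and using the choice of $j_0$, we obtain
\beq
\Av{p_y^\theta\sum_ja_{y,j}O_{y,j}}\le\frac{\mu'}\theta\av{p_y^\theta}.
\label{low}
\eeq

For a set $U$ of cells, write $p(U)=\sum_{x\in U}p_x$. For $R_1\le R\le L/2$, let ${\cal S}_{y,R}=\{x:R\le|x-y|<2R\}$. These shells partition the cells at distance $R_1$ or more from $y$. Let $j(R)\ge j_0$ be the largest index with $r_j\le R/4$. The bumps with $j\le j(R)$ vanish on ${\cal S}_{y,R}$ at time $0$, and their $a_{y,j}$ sum to $1-\Pi_{y,j(R)}$. Hence
\[
\sum_ja_{y,j}O_{y,j}\ge\sum_Rp({\cal S}_{y,R})\,[1-\Pi_{y,j(R)}].
\]
Insert this in Eq.~(\ref{low}) and sum over $y$. The result is Eq.~(\ref{key}) with $h_R$ replaced by
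\beq
H_R=\Av{\sum_yp_y^\theta\,\Pi_{y,j(R)}\,p({\cal S}_{y,R})}.
\eeq
It remains to bound $H_R$.

{\it Step 3: cells with only large scores.} Fix $R$ and abbreviate $\Pi_y=\Pi_{y,j(R)}$. Partition the ring into arcs $I$ with $R/8\le|I|<R/4$. Let ${\cal N}_I$ be the set of cells within distance $R/4$ of $I$, and let ${\cal S}_I=\bigcup_{y\in I}{\cal S}_{y,R}$. These two sets are disjoint. Define
\[
q_I=\frac{p({\cal S}_I)}{1-p({\cal N}_I)},
\]
with $q_I=0$ if the denominator vanishes. Then $p({\cal S}_I)\le q_I\le1$.

A cell belongs to at most $6$ of the sets ${\cal N}_I$ and to at most $34$ of the sets ${\cal S}_I$. So at most $12$ arcs have $p({\cal N}_I)>1/2$, and all other arcs have $q_I\le2p({\cal S}_I)$. In every realization, therefore,
\beq
\sum_Iq_I\le12+68=80.
\label{sumq}
\eeq

For $y\in I$, consider the gauge function
\[
f=\sum_{j_0<j\le j(R)}\frac\mu{c_j}\,\frac{\psi_{y,j}}2 .
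\]
At time $0$ it vanishes outside ${\cal N}_I$. Since $q_I$ is a ratio of weights outside ${\cal N}_I$, Eq.~(\ref{cov}) shows that the shift leaves $q_I$ unchanged.

Put $\Gamma_R=\sum_{j_0<j\le j(R)}1/c_j$. The gradients of the bumps have disjoint supports, so $D(f)=\mu^2\Gamma_R$. For every $t\ge0$ we have $\chi(s)\le\exp[t(s-\mu)]$. Using this with $t=\mu/c_j$ in the $j$th factor gives $\Pi_y\le\exp(s_f-\mu^2\Gamma_R)$. Lemma 2(c) now yields
\beq
\av{q_I\Pi_y}\le\exp(-\mu^2\Gamma_R/2)\,\av{q_I}.
\label{rare}
\eeq

Let $Z_I=\sum_{y\in I}\Pi_y$. We have $\sum_{y\in I}p_y^\theta\Pi_y\le Z_I^\beta$. For $\theta=1$ this holds because $p_y\le1$. For $\theta<1$ it is H\"older's inequality, together with $p(I)\le1$ and $\Pi_y\le1$. A second use of H\"older's inequality, followed by Eqs.~(\ref{rare}) and (\ref{sumq}), gives
\begin{align*}
H_R&\le\sum_I\av{q_IZ_I^\beta}\le\sum_I\av{q_I}^{1-\beta}\av{q_IZ_I}^\beta\\
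&\le80\,\big[R\exp(-\mu^2\Gamma_R/2)\big]^\beta=:h_R .
\end{align*}
Finally, $j(R)^3/\ln R\to1$, so Eq.~(\ref{cj}) gives $\Gamma_R=[2g^2+o(1)]\ln R$. This is Eq.~(\ref{hR}), and the Proposition is proved. $\square$

{\it Fourier analysis.}
The same symmetry constrains the surface $\ln|v^x|$. For a wavenumber $k\in(2\pi/L)\mathbb Z$ with $0<k\le\pi$, let
\[
S(k)=\av{|Z|^2},\qquad Z=L^{-1/2}\sum_x\ln|v^x|\,\exp(ikx).
\]
The quantity $Z$ does not depend on the normalization of ${\bf v}$. We set $S(k)=\infty$ if some $v^x$ vanishes with positive probability.

{\bf Theorem 2.} {\it For all $g>0$ and all $L$, the CLV of any simple LE satisfies}
\beq
S(k)\ge\frac{\pi g^2}{2k}.
\eeq

{\it Proof.} We use a Cram\'er-Rao argument, and may assume $S(k)<\infty$. Take $f(x,n)=L^{-1/2}\phi_n\exp(-ikx)$, with $\phi$ of finite support and $\phi_0=1$. Lemmas 1(a) and 2(a), applied to real and imaginary parts, give
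\[
\av{Zs_f}=L^{-1/2}\sum_xf(x,0)\exp(ikx)=1 .
\]
Since $\av{|s_f|^2}\le D(f)$, it follows that $S(k)\ge1/D(f)$, where
\[
D(f)=\sum_n\sum_dw_d\,|\phi_{n+1}\exp(-ikd)-\phi_n|^2 .
\]
Write $\sum_dw_d\exp(-ikd)=B\exp(i\alpha)$ with $B\ge0$. For $t>0$, take longer and longer truncations of $\phi_n=[\tanh(t/2)]^{|n|}\exp(-in\alpha)$. Summing the geometric series, we find that $D(f)$ tends to $2(W\cosh t-B\sinh t)$. The infimum of this over $t$ is $2\sqrt{W^2-B^2}$, and
\[
W^2-B^2=2\sum_{d<d'}w_dw_{d'}[1-\cos k(d-d')]\le\kappa^2k^2 .
\]
Thus $S(k)\ge1/(2\kappa k)=\pi g^2/(2k)$. $\square$

Simulations of several lattice models give $S(k)\sim k^{-\gamma}$ at long wavelengths, with $\gamma\approx1.15$--$1.2$ for CLV beyond the first \cite{szendro}. In the class (\ref{model}), Theorem 2 excludes any $\gamma<1$, at every spectral position. It concerns the log-amplitude, and not the spectrum of the vector components that was measured in Ref.~\cite{ginelli}.

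{\it Perspectives.}
Theorem 1 establishes the localization reported in Ref.~\cite{ginelli} throughout the spectrum, for lattices with $g>1$. It does not cover the deterministic chains simulated there, since the proof needs noise with a smooth density. Nor does it prove that Gram-Schmidt vectors are delocalized.

For $g\le1$ we obtain only the power law (iii), and we do not claim that $g=1$ is a transition of the CLV. In random hopping models, renormalization arguments predict that the remaining disorder makes the effective gauge disorder grow with the scale \cite{hopping}. A rigorous version of that growth might extend localization to every $g>0$. In two or more space dimensions the energy of a bump grows with its radius, so the argument stops, and the behavior of bulk CLV there remains open.

\begin{thebibliography}{99}

\bibitem{ginelli} F. Ginelli, P. Poggi, A. Turchi, H. Chat\'e, R. Livi and A. Politi, Phys. Rev. Lett. {\bf 99}, 130601 (2007).

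\bibitem{noethen} F. Noethen, Physica D {\bf 396}, 18 (2019); J. Comput. Dyn. {\bf 8}, 325 (2021).

\bibitem{szendro} I.G. Szendro, D. Paz\'o, M.A. Rodr\'{\i}guez and J.M. L\'opez, Phys. Rev. E {\bf 76}, 025202(R) (2007); D. Paz\'o, I.G. Szendro, J.M. L\'opez and M.A. Rodr\'{\i}guez, Phys. Rev. E {\bf 78}, 016209 (2008).

\bibitem{pikovsky} A. Pikovsky and A. Politi, Nonlinearity {\bf 11}, 1049 (1998).

\bibitem{polymer} P. Carmona and Y. Hu, Probab. Theory Relat. Fields {\bf 124}, 431 (2002); F. Comets, T. Shiga and N. Yoshida, Bernoulli {\bf 9}, 705 (2003); E. Bates and S. Chatterjee, Ann. Probab. {\bf 48}, 817 (2020).

\bibitem{hopping} R. Gade, Nucl. Phys. B {\bf 398}, 499 (1993); C. Chamon, C. Mudry and X.-G. Wen, Phys. Rev. Lett. {\bf 77}, 4194 (1996); O. Motrunich, K. Damle and D.A. Huse, Phys. Rev. B {\bf 65}, 064206 (2002).

\bibitem{freezing} B. Derrida and H. Spohn, J. Stat. Phys. {\bf 51}, 817 (1988); D. Carpentier and P. Le Doussal, Phys. Rev. E {\bf 63}, 026110 (2001).

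\bibitem{rigorous} L.-P. Arguin and O. Zindy, Ann. Appl. Probab. {\bf 24}, 1446 (2014); T. Madaule, R. Rhodes and V. Vargas, Ann. Appl. Probab. {\bf 26}, 643 (2016); M. Biskup and O. Louidor, Adv. Math. {\bf 330}, 589 (2018).

\bibitem{mw} O.A. McBryan and T. Spencer, Commun. Math. Phys. {\bf 53}, 299 (1977); C.-E. Pfister, Commun. Math. Phys. {\bf 79}, 181 (1981). For configuration-dependent deformations see T. Richthammer, Commun. Math. Phys. {\bf 274}, 81 (2007).

\bibitem{note} Independent, identically distributed invertible matrices with integrable $\ln^+\|{\bf J}^{\pm1}\|$ have simple LEs if the Zariski closure of the semigroup generated by their support contains the special linear group: I.Ya. Gol'dsheid and G.A. Margulis, Russian Math. Surveys {\bf 44}(5), 11 (1989). In the moving frame ${\bf J}_n={\bf P}\Lambda_n$, where $\Lambda_n$ is positive diagonal with full support and ${\bf P}$ is a one-site shift followed by the pair coupling. The closure is a group containing ${\bf P}$ and the positive diagonal matrices, so its Lie algebra is spanned by matrix units. Conjugating the diagonal matrices by ${\bf P}$ supplies the units inside each cell. Conjugating these by ${\bf P}^{-1}$ supplies the units joining neighboring sites of adjacent cells. Together they generate all matrices.

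\end{thebibliography}

\end{document}
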